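\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\aaa}{{\cal A}}
\newcommand{\ccc}{{\bf C}}
\newcommand{\Sym}{\mathop{\rm Sym}\nolimits}
\newcommand{\Imm}{\mathop{\rm Imm}\nolimits}
\newcommand{\sgn}{\mathop{\rm sign}\nolimits}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pf}[1]{\medskip\noindent{\bf\underline{#1}}\quad}
\newcommand{\rtb}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}[section]
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{corollary}[defn]{Corollary}
\newtheorem{fact}[defn]{Fact}

\begin{document}

\begin{center}
{\LARGE Deframed Cables and Immanents:\\[4pt] a Short Proof}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
{\bf Abstract}
\end{center}

{\small
Kricker, Spence and Aitchison proved the following conjecture of Bar-Natan and
Garoufalidis: the deframed $n$-th cable of a weight system of order $m$ is a
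polynomial in $n$ of degree at most $m$, and its coefficient of $n^m$ is a
combination of immanent weight systems. We give a short proof which uses only
chord diagrams. Deframing is written as a signed sum in which the $2m$ chord ends
move independently. A sheet of the cable carrying exactly one end then contributes
zero, and a sheet carrying two ends contributes an entry of the intersection
matrix. The leading coefficient comes out in closed form.
}

\section{Introduction.}

A Vassiliev knot invariant of order $m$ is determined, up to invariants of lower
order, by its weight system, a function on diagrams with $m$ chords \cite{BL,BN}.
Questions about these invariants can therefore often be settled by combinatorics.

A well-known instance is the Melvin-Morton-Rozansky conjecture \cite{MM}, proved by
Bar-Natan and Garoufalidis \cite{BNG}. It says that the coefficient of $\hbar^m$ in
the normalised coloured Jones function has degree at most $m$ in the colour, and
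that the terms of top degree form the inverse of the normalised Alexander-Conway
polynomial. Bar-Natan and Garoufalidis conjectured an analogue for every weight
system, with the cabling operation $\psi^n$ in place of the colour. Kricker, Spence
and Aitchison proved it in the following form, where $\phi$ is the deframing
projector.

\begin{theorem}[{\cite[Theorem 2]{KSA}}]\label{main}
Let $W$ be a weight system of order $m$, and let
\[
\widehat{\psi^{n*}W}\ =\ W\circ\psi^n\circ\phi
\]
be its deframed $n$-th cable.
\begin{enumerate}
\item $\widehat{\psi^{n*}W}$ is a polynomial in $n$ of degree at most $m$.
\item Its coefficient of $n^m$ is a linear combination of immanent weight systems.
\end{enumerate}
\end{theorem}

The immanent weight systems are computed from the intersection matrix of a chord
diagram. They were introduced in \cite{BNG}, where they are shown to span the
algebra generated by the Alexander-Conway weight systems.

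The proof in \cite{KSA} diagonalises cabling on symmetrised Feynman diagrams. It
identifies the top deframed eigenvectors as unions of wheels, and then shows by a
case analysis that the immanents vanish on all the other eigenvectors. Kricker
\cite{Kr} developed this approach further. The shortest route previously known to
us replaces the case analysis by the evaluation of the Alexander-Conway weight
system on connected Feynman diagrams, due to Vaintrob \cite{Vai} and Chmutov
\cite{Ch} (see also \cite[Section 14.1]{CDM}). That route still needs the Feynman
diagram calculus, the symmetrisation theorem of \cite{BN}, the structure of the Hopf
algebra of diagrams, and the relation between immanents and the Alexander-Conway
polynomial.

The proof given here needs none of these. It computes $\psi^n\phi(D)$ directly, for
a single chord diagram $D$. The main step is the identity of Lemma \ref{deframe},
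which writes $\phi(D)$ as a sum in which each chord end is, independently of the
others, a difference of two positions. After that we follow the standard proof of
the central limit theorem by moments, in the non-commutative form due to Giri and
von Waldenfels \cite{GW} (see also \cite{Sch}): singletons vanish, so pairings
dominate. We borrow that argument, but use no result from those papers. To our
knowledge it has not been applied to this theorem before.

Section 2 sets up a notation for chord diagrams as words. Sections 3 and 4 contain
one lemma each, on cabling and on deframing. In section 5 we compute the leading
coefficient, which completes the proof of Theorem \ref{main}. Section 6 is a
supplement, showing that every immanent weight system occurs as a leading
coefficient.

\section{The Chord Diagram Algebra.}

We work over $\ccc$ and fix $m\geq 1$. A {\bf chord diagram} of order $m$ is an
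oriented circle, the Wilson loop, with $m$ disjoint pairs of points on it, up to
orientation preserving diffeomorphism.

Take the alphabet
\[
L\ =\ \{1,1',2,2',\ldots,m,m'\}.
\]
We calculate in the free associative algebra on $L$, and write $[x,y]=xy-yx$. A word
$w$ containing every letter exactly once defines a chord diagram $\la w\ra$: write
$w$ around the Wilson loop and join $i$ to $i'$ for each $i$. We extend $\la\ \ra$
linearly. Note that $\la w\ra$ is unchanged if we renumber the chords, or exchange a
letter $i$ with $i'$.

\begin{defn}
The space $\aaa_m$ is the span of the chord diagrams of order $m$, modulo the
{\bf 4-T relations}
\begin{equation}\label{4T}
\la u\,[x,j]\,v\,j'\,z\ra\ +\ \la u\,j\,v\,[x,j']\,z\ra\ =\ 0 .
\end{equation}
Here $x$ is a letter, and $u,v,z$ are words such that $u\,x\,j\,v\,j'z$ contains
every letter once. A {\bf weight system} of order $m$ is a linear functional on
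$\aaa_m$.
\end{defn}

From now on $\la w\ra$ is regarded as an element of $\aaa_m$. Call a chord
{\bf isolated} if its ends are adjacent on the Wilson loop. With $v$ empty,
(\ref{4T}) reads $\la u\,x\,jj'z\ra=\la u\,jj'x\,z\ra$. So an isolated chord may be
moved anywhere. We write $\theta$ for the operation of inserting one.

\section{Cabling.}

\begin{defn}
The {\bf $n$-th cable} $\psi^n(D)$ of a chord diagram $D$ is the sum of the $n^{2m}$
diagrams obtained by lifting each chord end to one of the sheets of the connected
$n$-fold cover of the Wilson loop.
\end{defn}

\begin{fact}[\cite{BN}]
Cabling respects the 4-T relations, and so defines a linear map
$\psi^n:\aaa_m\to\aaa_m$.
\end{fact}

For $B\subseteq L$, let $w|_B$ be the subword of $w$ formed by the letters in $B$.
Recording the set $B_t$ of letters lifted to the $t$-th sheet, the definition becomes
\begin{equation}\label{cable}
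\psi^n\la w\ra\ =\ \sum_{L=B_1\sqcup\cdots\sqcup B_n}
\la\, w|_{B_1}\cdots w|_{B_n}\ra ,
\end{equation}
where the $B_t$ are ordered and may be empty. (On words this is the familiar Hopf
power, or inverse riffle shuffle; see \cite{DPR}.)

We shall apply (\ref{cable}) to signed sums of the following kind.

\begin{defn}
Suppose that each letter $x\in L$ is given two real numbers $a_x<b_x$, all $4m$
numbers being distinct. A {\bf placement} $p$ of a set $B\subseteq L$ puts each
$x\in B$ at $a_x$ or at $b_x$. Its sign $\epsilon(p)$ is the product of a factor $-1$
for each letter $x$ put at $b_x$. Reading the letters from left to right gives a word
$w_p$. Summing over the placements of $B$, set
\[
Y(B)\ =\ \sum_p \epsilon(p)\,w_p .
\]
\end{defn}

In particular,
\begin{equation}\label{single}
Y(\emptyset)=1,\qquad Y(\{x\})=x-x=0 .
\end{equation}

A {\bf pairing} is a partition of $L$ into $m$ unordered pairs. Write
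$\Sym(y_1,\ldots,y_m)$ for the average of the products of $y_1,\ldots,y_m$ in all $m!$
orders. For a pairing $P=\{B_1,\ldots,B_m\}$ put
\[
F(P)\ =\ \la\,\Sym(Y(B_1),\ldots,Y(B_m))\,\ra .
\]

\begin{lemma}\label{clt}
$\psi^n\la Y(L)\ra$ is a polynomial in $n$ of degree at most $m$. Its coefficient of
$n^m$ is $\sum_P F(P)$, summed over all pairings.
\end{lemma}

\pf{Proof.}
Fix a decomposition $L=B_1\sqcup\cdots\sqcup B_n$. A placement $p$ of $L$ is the same
thing as a placement $p_t$ of each $B_t$. The signs multiply, and
$w_p|_{B_t}=w_{p_t}$. So (\ref{cable}) gives
\[
\psi^n\la Y(L)\ra\ =\ \sum_{L=B_1\sqcup\cdots\sqcup B_n}\la Y(B_1)\cdots Y(B_n)\ra .
\]
By (\ref{single}), an empty $B_t$ can be dropped from the product, and a $B_t$ with
one element kills it. There are $\binom nk$ ways to choose $k$ occupied sheets. Hence
\begin{equation}\label{binom}
\psi^n\la Y(L)\ra\ =\ \sum_{k}\binom nk
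\sum_{\substack{L=B_1\sqcup\cdots\sqcup B_k\\ {\rm all}\ |B_t|\geq 2}}
\la Y(B_1)\cdots Y(B_k)\ra .
\end{equation}
There are only $2m$ letters, so $k\leq m$. For $k=m$ every $B_t$ is a pair, and the
inner sum is $m!\sum_P F(P)$.
\rtb

\section{Deframing.}

\begin{defn}
Let $s$ be the operation which sums over all ways of deleting one chord. The
{\bf deframing projector} on $\aaa_m$ is $\phi=\sum_{k}(-1)^k\theta^ks^k/k!$
{\rm (see \cite{BN,KSA})}. Equivalently, on a chord diagram $D$,
\begin{equation}\label{phi}
\phi(D)\ =\ \sum_{J}(-1)^{|J|}\,\theta^{|J|}(D\setminus J),
\end{equation}
where $J$ runs over the sets of chords of $D$.
\end{defn}

Fix a chord diagram $D$ of order $m$. Cut its Wilson loop and lay it along the real
line, with the chord ends at the integers $1,\ldots,2m$. Let chord $i$ have ends
$a_i<b_i$, the chords being numbered so that $a_1<\cdots<a_m$. This gives two points
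to each unprimed letter. To the letter $i'$ we give the two points just inside them,
\[
a_{i'}=a_i+\tfrac13,\qquad b_{i'}=b_i-\tfrac13 .
\]
From now on $Y$ and $F$ refer to these points.

\begin{lemma}\label{deframe}
$\la Y(L)\ra\ =\ (-2)^m\,\phi(D)$.
\end{lemma}

\pf{Proof.}
There are four ways to place the letters $i$ and $i'$. Two of them put the letters at
opposite ends of chord $i$. These reproduce that chord, with sign $-1$. The other two
put the letters at the same end. These give an isolated chord, with sign $+1$.

Group the placements of $L$ by the set $J$ of chords which receive the second
treatment. Each $J$ arises from $2^m$ placements. Since isolated chords may be moved
anywhere, each of these contributes $(-1)^{m-|J|}\theta^{|J|}(D\setminus J)$. Now
compare with (\ref{phi}).
\rtb

Lemmas \ref{clt} and \ref{deframe} already give part 1 of Theorem \ref{main}.

\section{Immanents and the leading coefficient.}

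For $\sigma\in S_m$, write $[\sigma]$ for its conjugacy class and $\#\sigma$ for its
number of cycles.

\begin{defn}[\cite{BNG}]
With the chords numbered as above, the {\bf intersection matrix} $M$ of $D$ has
$M_{ij}=\sgn(i-j)$ if chords $i$ and $j$ cross, and $M_{ij}=0$ otherwise. The
{\bf immanent weight systems} are the linear combinations of the functions
\[
\alpha_{[\sigma]}(D)\ =\ \sum_{\rho\in[\sigma]}\ \prod_{i=1}^m M_{i\rho(i)} .
\]
\end{defn}

It is shown in \cite{BNG} that these functions do not depend on the cut and satisfy
the 4-T relations, which justifies the name.

\begin{defn}
For $\sigma\in S_m$ put
\[
\omega_\sigma\ =\ \big\la\,\Sym\big([1',\sigma(1)],\ldots,[m',\sigma(m)]\big)\,\big\ra
\ \in\ \aaa_m .
\]
\end{defn}

Renumbering the chords by $\rho\in S_m$ turns $\omega_\sigma$ into
$\omega_{\rho\sigma\rho^{-1}}$. So $\omega_\sigma$ depends only on $[\sigma]$.

\begin{theorem}\label{formula}
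For every chord diagram $D$ of order $m$, $\psi^n\phi(D)$ is a polynomial in $n$ of
degree at most $m$, with coefficients in $\aaa_m$. Its coefficient of $n^m$ is
\begin{equation}\label{top}
T(D)\ =\ \sum_{[\sigma]}2^{-\#\sigma}\,\alpha_{[\sigma]}(D)\ \omega_\sigma .
\end{equation}
\end{theorem}

The main theorem follows at once.

\pf{Proof of Theorem \ref{main}.}
Apply $W$ to Theorem \ref{formula}. We find that $\widehat{\psi^{n*}W}$ is a
polynomial in $n$ of degree at most $m$, whose coefficient of $n^m$ is the immanent
weight system $\sum_{[\sigma]}2^{-\#\sigma}\,W(\omega_\sigma)\,\alpha_{[\sigma]}$.
\rtb

To prove Theorem \ref{formula} we need the value of $Y$ on a pair.

\begin{lemma}\label{pair}
If $x\in\{i,i'\}$ and $y\in\{j,j'\}$ are distinct letters, then
\[
Y(\{x,y\})\ =\ -M_{ij}\,[x,y].
\]
\end{lemma}

\pf{Proof.}
Both sides are symmetric in $x$ and $y$, so assume $a_x<a_y$. The two placements with
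$x$ at $a_x$ both read $xy$, and they cancel. The two with $x$ at $b_x$ also cancel,
unless $a_y<b_x<b_y$, in which case they give $xy-yx$. This case occurs exactly when
chords $i$ and $j$ cross (if $i=j$, the two intervals are nested). Then $i<j$, so
$M_{ij}=-1$.
\rtb

\pf{Proof of Theorem \ref{formula}.}
By Lemmas \ref{clt} and \ref{deframe}, $\psi^n\phi(D)$ is a polynomial of degree at
most $m$, and its coefficient of $n^m$ is $(-2)^{-m}\sum_PF(P)$. It remains to rewrite
this sum over pairings as a sum over permutations.

For $\sigma\in S_m$, let $P_\sigma$ be the pairing made of the pairs
$\{i',\sigma(i)\}$. Lemma \ref{pair} gives
\begin{equation}\label{Psigma}
F(P_\sigma)\ =\ (-1)^m\Big(\prod_{i=1}^m M_{i\sigma(i)}\Big)\,\omega_\sigma .
\end{equation}
Let $G$ be the group of order $2^m$ generated by the exchanges
$i\leftrightarrow i'$. The coefficient in Lemma \ref{pair} does not see primes, and
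neither does $\la\ \ra$. So $F(gP)=F(P)$ for all $g\in G$.

Now take any pairing $P$. Its pairs, together with the pairs $\{i,i'\}$, are the edges
of a graph on $L$. This graph is a disjoint union of cycles of even length, say $c$ of
them. A pairing is one of the $P_\sigma$ exactly when primed and unprimed letters
alternate around each of its cycles, and in that case $c=\#\sigma$. An element of $G$
chooses afresh which letter of each $\{i,i'\}$ is primed, and there are two
alternating choices on each cycle. So $P=gP_\sigma$ for exactly $2^c$ pairs
$(g,\sigma)$, all with $\#\sigma=c$. Therefore
\[
\sum_PF(P)\ =\ \sum_{g\in G}\sum_{\sigma\in S_m}2^{-\#\sigma}F(gP_\sigma)
\ =\ 2^m\sum_{\sigma\in S_m}2^{-\#\sigma}F(P_\sigma).
\]
Substitute (\ref{Psigma}), divide by $(-2)^m$, and collect the permutations into
conjugacy classes. The result is (\ref{top}).
\rtb

For example, take $m=2$, with $X=\la 1\,2\,1'2'\ra$ and $U=\la 1\,1'2\,2'\ra$. Then
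$\omega_{(12)}=2U-2X$ and $\alpha_{[(12)]}(X)=-1$, so (\ref{top}) gives $T(X)=X-U$.
This agrees with direct calculation at $n=2$. There $\phi(X)=X-U$, $\psi^2X=8X+8U$ and
$\psi^2U=4X+12U$, so that $\psi^2\phi(X)=2^2(X-U)$.

\section{The universal immanent weight system.}

The proof of Theorem \ref{main} is complete, and does not depend on this section. Here
we show that the theorem is sharp. For an $m\times m$ matrix $A$, define a formal
combination of conjugacy classes by
\[
\Imm(A)\ =\ \sum_{\rho\in S_m}\Big(\prod_i A_{i\rho(i)}\Big)[\rho].
\]
The {\bf universal immanent weight system} of \cite{BNG} is
$I(D)=\Imm(M)=\sum_{[\sigma]}\alpha_{[\sigma]}(D)\,[\sigma]$. The next lemma is due to
\cite{KSA}. Our proof is a matrix form of their observation that a commutator forces a
step in every cycle decomposition.

\begin{lemma}\label{dual}
$I(\omega_\sigma)=2^{\#\sigma}[\sigma]$ if all cycles of $\sigma$ have even length, and
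$I(\omega_\sigma)=0$ otherwise.
\end{lemma}

\pf{Proof.}
Let $w$ be a word containing every letter once. Put $\chi(x,y)=1$ if $x$ precedes $y$
in $w$, and $\chi(x,y)=0$ otherwise. Define an antisymmetric matrix $M(w)$ by
\[
M(w)_{ij}\ =\ \chi(i,j')+\chi(i',j)-\chi(i,j)-\chi(i',j')\qquad(i\neq j).
\]
Suppose that each $i$ precedes $i'$, and that $1,\ldots,m$ appear in order. Inspecting
the three relative positions of two chords shows that $M(w)$ is then the intersection
matrix. Exchanging $i$ with $i'$ negates the $i$-th row and column, and renumbering
conjugates by a permutation matrix. Neither changes $\Imm$, so $I\la w\ra=\Imm M(w)$ for
every $w$.

Multiply the commutators $[i',\sigma(i)]$ in any fixed order. Let $w_0$ be the word
obtained by taking the term $\sigma(i)\,i'$ from each. Changing that term to
$i'\sigma(i)$ adds $A_i=E_{i\sigma(i)}-E_{\sigma(i)i}$ to the matrix, where the $E_{ij}$
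are the matrix units. So the value of $I$ on the product is
\[
\sum_{t\in\{0,1\}^m}(-1)^{m-t_1-\cdots-t_m}\ \Imm\Big(M(w_0)+\sum_i t_iA_i\Big).
\]
This alternating sum kills every monomial in the $t_i$ which omits a variable. As
$\Imm$ is homogeneous of degree $m$, what is left is the coefficient of
$t_1\cdots t_m$ in $\Imm(\sum_i t_iA_i)$.

To find this coefficient, we choose for each $i$ either the arrow $i\to\sigma(i)$, with
weight $1$, or the arrow $\sigma(i)\to i$, with weight $-1$. The chosen arrows must form
a permutation. So on each cycle of $\sigma$ they all point forwards or all point
backwards, and the permutation is conjugate to $\sigma$. A cycle of length $\ell$
therefore contributes the factor $1+(-1)^\ell$.
\rtb

\begin{corollary}\label{sharp}
If $W$ is an immanent weight system, then the coefficient of $n^m$ in
$\widehat{\psi^{n*}W}$ is $W$ itself. For every even $m$ the degree $m$ is attained. For
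odd $m$ the coefficient of $n^m$ vanishes for all weight systems.
\end{corollary}

\pf{Proof.}
If $\sigma$ has an odd cycle then $\alpha_{[\sigma]}=0$. Indeed, among the odd cycles of
$\rho\in[\sigma]$, reverse the one containing the smallest index. This is an involution
of $[\sigma]$, and it negates $\prod_i M_{i\rho(i)}$ because $M$ is antisymmetric. The
last claim now follows from (\ref{top}). Also, (\ref{top}) and Lemma \ref{dual} give
$I\circ T=I$, which is the first claim. For even $m$, the weight system
$\alpha_{[\sigma]}$ of an $m$-cycle is non-zero by Lemma \ref{dual}, and this gives the
second.
\rtb

\section{Conclusions.}

The eigenvectors of \cite{KSA} can be recognised in the answer. In the language of
Feynman diagrams, each commutator in $\omega_\sigma$ is a trivalent vertex with one leg,
and the chords join these vertices into loops following the cycles of $\sigma$. For
$\sigma$ with even cycles, $m!\,\omega_\sigma$ is thus the symmetrised union of wheels
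called $\tau_{[\sigma]}$ in \cite{KSA}. The identity $I\circ T=I$ shows that $I(v)=0$
whenever $T(v)=0$. This covers both the kernel of $\phi$ and the deframed eigenvectors
with eigenvalue $n^p$, $p<m$. So the vanishing results of \cite[Theorem 4]{KSA}, which
are the hard part of the original proof, become consequences of the calculation.

The authors of \cite{KSA} also ask about the lower powers of $n$. Equation (\ref{binom})
and Lemma \ref{deframe} give a formula for all of them. In the coefficient of
$\binom{n}{m-r}$, at most $2r$ of the sets $B_t$ have more than two elements, and each
of the others contributes an entry of the intersection matrix. We do not address the
topological meaning of these terms.

\end{document}
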